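\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\om}{\omega}
\newcommand{\upto}{\upharpoonright}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\lem}{\leq_{\sf m}}
\newcommand{\nlem}{\not\leq_{\sf m}}
\newcommand{\ltm}{<_{\sf m}}
\newcommand{\Fin}{{\sf Fin}}
\newcommand{\Bdd}{{\sf BddSeq}}
\newcommand{\Half}{{\sf HalfTruth}}
\newcommand{\Dis}{{\sf DisConn}}
\newcommand{\Truth}{{\sf Truth}}
\newcommand{\K}{\mathcal{K}}

\title[Intersection patterns of witnesses]{Intersection patterns of witnesses and the many-one degrees of $\Sigma^0_2$ formulas}
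\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kihara's theorem that
$\Fin\ltm\Bdd\ltm\Half\ltm\Dis\ltm\Truth$
under many-one reducibility with witnesses (Levin reducibility).
All four separations follow from one lemma, which says that a reduction transfers the intersection pattern of the witness sets occurring near a point.
The two separations that previously required long case analyses become a pigeonhole argument on the cuts of a four-element set, and the fact that a graph or its complement is connected.
The proof covers continuous reductions, computable reductions, and reductions acting on indices.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we simplify the proof that five classically $\Sigma^0_2$-complete problems form a strictly increasing chain once reductions are required to translate witnesses.
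A problem $A$ assigns to each instance $x$ a set $A(x)\subseteq\om$ of witnesses, and $x$ is a positive instance when $A(x)\neq\emptyset$.
The following reducibility goes back to Levin in complexity theory.
We use Kihara's realizability version, whose terminology is recalled in Section \ref{sec:prelim}.

\begin{definition}[Levin \cite{Lev73}, Kihara \cite{Kih24}]\label{def:red}
We write $A\lem B$ if there are a morphism $\varphi$ and partial realizable functions $r_-,r_+$ such that, whenever $p$ is a name of $x$,
\begin{enumerate}
\item $a\in A(x)$ implies $r_-(a,p){\downarrow}\in B(\varphi(x))$;
\item $b\in B(\varphi(x))$ implies $r_+(b,p){\downarrow}\in A(x)$.
\end{enumerate}
In particular, $x$ is a positive instance of $A$ iff $\varphi(x)$ is a positive instance of $B$.
\end{definition}

Veldman \cite{Vel09} discovered that, intuitionistically, the set of eventually zero sequences fails to be $\Sigma^0_2$-complete.
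Kihara \cite{Kih24} explained this phenomenon classically by means of $\lem$, and went on to distinguish five degrees.
They are represented by being eventually zero, boundedness, $\Sigma^0_2$ truth with two candidate witnesses, disconnectedness of graphs, and $\Sigma^0_2$ truth.

\begin{theorem}[Kihara {\cite[Section 5]{Kih24}}]\label{thm:main}
In each of the coding systems ${\sf K}_1$, ${\sf K}_2$ and ${\sf KV}$,
\[\Fin\ltm\Bdd\ltm\Half\ltm\Dis\ltm\Truth.\]
\end{theorem}

This theorem underlies the classification of quantifier patterns in \cite{Kih24b}; see also Kihara's problems in \cite{Open26}.
Its difficulty lies in the separations.
In \cite{Kih24}, the first two use the unique witness property and amalgamability.
The last two use a Split Lemma, followed by detailed case analyses of where $r_+$ can send various pairs.
We know of no other proof.

Our proof asks only which witness sets have a common element, that is, it looks at the \emph{nerve} of a family of witness sets.
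Lemma \ref{lem:nerve} says that if $A\lem B$, then a nerve occurring near an instance of $A$ also occurs among sets having the shape of witness sets of $B$.
After a small normalization of $\Fin$ and $\Dis$, such sets obey the laws in Table \ref{tab:laws}.
Each law is violated by the next problem in the chain, and this gives the four separations.

\begin{table}[ht]
\begin{tabular}{l|p{92mm}}
Problem & Law obeyed by nonempty witness sets\\\hline
$\Fin$ & If the members of a family meet pairwise, then they all have a common element.\\
$\Bdd$ & Any three have a common element.\\
$\Half$ & If three have a common element, then the intersection of some two of them meets every nonempty witness set.\\
$\Dis$ & Any two have a common element.
\end{tabular}
\medskip
\caption{The four obstructions}\label{tab:laws}
\end{table}

Several ingredients come from earlier work.
The idea of altering an instance after a reduction has committed itself is used throughout \cite{Kih24}, and the law for $\Bdd$ is a relative of the amalgamability introduced there.
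The use of least witnesses for $\Fin$ and the reductions in Section \ref{sec:hard} are also adapted from that paper.
Intersection properties of families of sets were used by Lee and van Oosten \cite{LvO13} to separate subtoposes of the effective topos.
Lemma \ref{lem:name} is a standard recursion theorem argument in the style of \cite{KLS59}; see \cite{KP19} for the recursion theorem as a tool for Weihrauch separations.
What we add is the Nerve Lemma and the arguments that derive the separations from it.
No result of these papers is assumed: we use only the compactness of $2^\om$ and Kleene's recursion theorem, in the form that a program may refer to its own index.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coding systems}
As in \cite{Kih24}, we work in any one of three settings.
\begin{enumerate}
\item ${\sf K}_1$: the points of $\om^\om$ are the total computable functions, a name of a point is an index for it, and realizable means computable.
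\item ${\sf K}_2$: every sequence is a point and is its own name, and realizable means continuous.
\item ${\sf KV}$: points and names are as in ${\sf K}_2$, and realizable means computable.
\end{enumerate}

A map $\varphi$ on points is a \emph{morphism} if some realizable function sends every name of $x$ to a name of $\varphi(x)$.
Total computable functionals are morphisms in all three settings.
A predicate of numbers and a point $x$ is \emph{decidable} if its truth value is a realizable function of the numbers and any name of $x$.

Every partial continuous function is the restriction of one that is computable from an oracle.
In ${\sf K}_2$, we therefore read ``computably enumerable'' (c.e.)\ relative to an oracle for the finitely many realizable functions under discussion.

\begin{notation}
Pairs are identified with numbers by the Cantor pairing function, so that $\pair{n,k}\geq n,k$.
The $n$th column of $x\in\om^\om$ is the sequence $x_n(k)=x(\pair{n,k})$.
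The zero sequence is written $0^\infty$.
\end{notation}

\subsection{Witnessed sets}
A \emph{$\Sigma^0_2$ subobject} $A$ of $\om^\om$ is given by a formula $\exists n\forall k\,\theta(n,k,x)$ with $\theta$ decidable.
Its set of witnesses at $x$ is
\[A(x)=\{n\in\om:\forall k\,\theta(n,k,x)\}.\]
Thus the complement of $A(x)$ can be enumerated from any name of $x$.
All problems below are of this kind.

Reductions compose, so $\lem$ is a preorder; $\ltm$ is its strict part.
We write $A\equiv B$ if $A$ and $B$ reduce to each other with $\varphi$ the identity.
If a morphism $\varphi$ satisfies $B(\varphi(x))=A(x)$ for all $x$, then $A\lem B$, with $r_-$ and $r_+$ returning the given witness.

\section{The structure of $\Sigma^0_2$ sets}

\subsection{Examples}

\begin{example}
Four of the problems in Theorem \ref{thm:main} concern sequences:
\begin{align*}
\Fin(x)&=\{n:\forall m\geq n\ \,x(m)=0\},\\
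\Bdd(x)&=\{n:\forall m\ \,x(m)\leq n\},\\
\Half(x)&=\{(m,n):x_m=0^\infty\text{ or }x_n=0^\infty\},\\
\Truth(x)&=\{n:x_n=0^\infty\}.
\end{align*}
In \cite{Kih24}, the last two carry the subscript $\Sigma^0_2$.
\end{example}

\begin{example}
A point $x$ codes the undirected graph $G_x$ with vertex set $V_x=\{v:x(2v)\neq0\}$, in which vertices $u<v$ are adjacent iff $x(2\pair{u,v}+1)\neq0$.
The fifth problem is
\[\Dis(x)=\{(u,v)\in V_x^2:u\text{ and }v\text{ lie in different components of }G_x\}.\]
\end{example}

We will use two variants with simpler witness sets.
Let $\Fin^+(x)$ consist of the least element of $\Fin(x)$, if there is one.
That is, $n\in\Fin^+(x)$ iff $n\in\Fin(x)$ and either $n=0$ or $x(n-1)\neq0$.
Next, let $G^+_x$ be the graph on all of $\om$ obtained from $G_x$ by making the set
\[\{u:u\notin V_x\text{ or }u=\min V_x\}\]
into a clique.
Membership in this set is decidable.
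Let $\Dis^+(x)$ be the set of pairs lying in different components of $G_x^+$.

\begin{obs}\label{obs:normal}
$\Fin\equiv\Fin^+$ and $\Dis\equiv\Dis^+$.
\end{obs}

\begin{proof}
Given $n\in\Fin(x)$, the least witness is found by inspecting $x\upto n$.
The other direction needs no translation.

If $V_x=\emptyset$, then neither $\Dis(x)$ nor $\Dis^+(x)$ has an element.
Otherwise, $G_x^+$ just adds the non-vertices to the component of $\min V_x$.
So a witness for $\Dis$ is one for $\Dis^+$, and a witness for $\Dis^+$ becomes one for $\Dis$ when a non-vertex is replaced by $\min V_x$.
\end{proof}

\subsection{Completeness and hardness}\label{sec:hard}

\begin{prop}\label{prop:red}
$\Fin\lem\Bdd\lem\Half\lem\Dis\lem\Truth$.
Moreover, every $\Sigma^0_2$ subobject of $\om^\om$ reduces to $\Truth$.
\end{prop}

\begin{proof}
$\Fin\lem\Bdd$:
Put $\varphi(x)(s)=s+1$ if $x(s)\neq0$, and $\varphi(x)(s)=0$ otherwise.
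Then $\Bdd(\varphi(x))=\Fin(x)$.

$\Bdd\lem\Half$:
Put $\varphi(x)_n(k)=\max\{x(k)-n,0\}$, so that the $n$th column vanishes iff $n$ bounds $x$.
Translate witnesses by $n\mapsto(n,n)$ and $(m,n)\mapsto\max\{m,n\}$.

$\Half\lem\Dis$:
Build a graph with a root $o$ and vertices $v_n$ for $n\in\om$.
For each $(n,k)$ with $x_n(k)\neq0$, include a further vertex adjacent to $v_n$ and $o$; there are no other edges.
The vertices $v_n$ with $x_n=0^\infty$ are isolated, and all other vertices are connected to $o$.
Let $r_-$ send $(m,n)$ to $(v_m,v_n)$ if $m\neq n$, and to $(v_n,o)$ if $m=n$.
Let $r_+$ act on each coordinate, sending $v_n$ to $n$ and any other vertex to $0$.

Finally, if $A$ is given by $\exists n\forall k\,\theta(n,k,x)$, put $\varphi(x)_n(k)=0$ if $\theta(n,k,x)$ holds, and $1$ otherwise.
Then $\Truth(\varphi(x))=A(x)$.
This applies in particular to $A=\Dis$.
\end{proof}

The next proposition is not needed for Theorem \ref{thm:main}.
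We include it so that the completeness results accompanying the theorem in \cite{Kih24} are also proved here.
Say that $A$ has the \emph{unique} (resp.\ \emph{increasing}) \emph{witness property} if $A\equiv A'$ for a $\Sigma^0_2$ subobject $A'$ all of whose witness sets have at most one element (resp.\ are upward closed).
Orders on subsets of $\om$ are coded by their characteristic functions.
A witness for ${\sf FinWidth}$ (resp.\ ${\sf FinHeight}$) is a bound on the sizes of the antichains (resp.\ chains) of a poset.
A witness for ${\sf NonDense}$ is a pair of consecutive elements of a linear order.

\begin{prop}\label{prop:complete}
Below, $\theta$ ranges over decidable predicates.
\begin{enumerate}
\item $\Fin$ is complete for the unique witness property, and for the formulas $\exists n\forall m\geq n\,\theta(m,x)$.
\item $\Bdd$, ${\sf FinWidth}$ and ${\sf FinHeight}$ are complete for the increasing witness property, and for the formulas $\exists n\forall m\geq n\forall k\,\theta(m,k,x)$.
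\item ${\sf NonDense}$ is $\Sigma^0_2$-complete.
\end{enumerate}
\end{prop}

\begin{proof}
Each problem belongs to the stated classes, by its definition or by Observation \ref{obs:normal}.
Given $A$ defined by $\exists n\forall k\,\theta(n,k,x)$, let $c(0)=0$, and let $c(s+1)=c(s)+1$ if $\theta(c(s),k,x)$ fails for some $k\leq s$, and $c(s+1)=c(s)$ otherwise.
Then $\sup c=\min A(x)$, where $\min\emptyset=\infty$.

(1)
If the sets $A(x)$ have at most one element, put $\varphi(x)(s)=c(s+1)-c(s)$.
Send a witness $n\in A(x)$ to the first $s$ with $c(s)=n$, and a witness $s\in\Fin(\varphi(x))$ to $c(s)$.
For a formula $\exists n\forall m\geq n\,\theta(m,x)$, let $\varphi(x)(m)$ be $0$ if $\theta(m,x)$ holds and $1$ otherwise.

(2)
If the sets $A(x)$ are upward closed, as they are for the stated formulas, then $\Bdd(c)=A(x)$.
To reduce $\Bdd$ to the other two problems, note that
\[\{\pair{n,t}:t\text{ is least with }x(t)>n\}\]
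is decidable from $x$ and has $\sup x$ elements.
Make it an antichain or a chain.

(3)
We reduce $\Truth$.
Let $(q_s)_{s\in\om}$ list the nonnegative rationals computably and without repetition.
Keep $s$ iff $q_s$ is an integer or $x_{\lfloor q_s\rfloor}(k)\neq0$ for some $k\leq s$, and order the kept numbers by the values $q_s$.
No rational strictly between $n$ and $n+1$ is kept if $x_n=0^\infty$, and all but finitely many are kept otherwise.
So the consecutive pairs correspond exactly to the pairs $(n,n+1)$ with $x_n=0^\infty$.
\end{proof}

\subsection{Separation}

We first describe the families of witness sets to be transferred.

\begin{definition}\label{def:local}
Let $I\subseteq\om$ be computable.
A uniformly computable family $(P_i)_{i\in I}$ of subsets of $\om$ is a \emph{local family} of $A$ if there are a computable point $z$, with $A(z)$ computable, and uniformly computable points $z^{i,t}$ such that
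\[z^{i,t}\upto t=z\upto t\qquad\text{and}\qquad A(z^{i,t})\cap A(z)=P_i\qquad(i\in I,\ t\in\om).\]
\end{definition}

In words, arbitrarily late changes to $z$ can destroy exactly the witnesses outside $P_i$.
The following lemma is the only place where the three coding systems are treated differently.

\begin{lemma}\label{lem:name}
Let $z$ and $z^{i,t}$ be as above, and let $S$ be a c.e.\ set of pairs $(p,i)$ with $i\in I$.
Suppose that $(p,i)\notin S$ whenever $p$ names $z^{i,t}$ for some $t$.
Then $z$ has a name $p$ such that $(p,i)\notin S$ for all $i\in I$.
\end{lemma}

\begin{proof}
In ${\sf K}_2$ and ${\sf KV}$, take $p=z$.
A computation accepting $(z,i)$ would read only finitely much of $z$, and so would accept $(z^{i,t},i)$ for large $t$.

In ${\sf K}_1$, the recursion theorem gives a program $p$ that behaves as follows.
On input $s$, it enumerates $S$ for $s$ steps, and outputs $z(s)$ if no pair of the form $(p,i)$ appears.
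If the first such pair $(p,i)$ appears at step $t\leq s$, it outputs $z^{i,t}(s)$.
Were this ever to happen, $p$ would name $z^{i,t}$ with $(p,i)\in S$, contrary to the hypothesis.
So no such pair appears, and $p$ names $z$.
\end{proof}

We identify subsets of $\om$ with elements of $2^\om$.
A \emph{$\Pi^0_1$ class} is the set of paths through a computable binary tree.

\begin{lemma}[Nerve Lemma]\label{lem:nerve}
Let $A\lem B$, let $(P_i)_{i\in I}$ be a local family of $A$, and let $\K\subseteq2^\om$ be a $\Pi^0_1$ class containing $B(y)$ for every point $y$.
Then there are sets $Q_i\in\K$ such that, for every nonempty $J\subseteq I$,
\[\bigcap_{i\in J}P_i\neq\emptyset\iff\bigcap_{i\in J}Q_i\neq\emptyset.\]
\end{lemma}

\begin{proof}
Let $\varphi,r_-,r_+$ be the reduction, and let $z,z^{i,t}$ be as in Definition \ref{def:local}.
For $i\in I$ and a name $p$ of a point $x$, put
\begin{align*}
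{\rm In}(p,i)&=\{r_-(a,p):a\in P_i\text{ and }r_-(a,p){\downarrow}\},\\
{\rm Out}(p,i)&=\{b:b\notin B(\varphi(x))\text{ or }r_+(b,p){\downarrow}\in A(z)\setminus P_i\}.
\end{align*}
These sets are c.e.\ uniformly in $(p,i)$.
(If $p$ is not a name, run the same enumerations regardless.)
Let $S$ be the set of $(p,i)$ for which no $Q\in\K$ satisfies
\begin{equation}\label{eq:fit}
{\rm In}(p,i)\subseteq Q\qquad\text{and}\qquad Q\cap{\rm Out}(p,i)=\emptyset.
\end{equation}
By compactness, $(p,i)\in S$ iff finite parts of the two sets already exclude every node on some level of the tree defining $\K$.
Hence $S$ is c.e.

If $p$ names $z^{i,t}$, then $Q=B(\varphi(z^{i,t}))$ satisfies \eqref{eq:fit}.
Indeed, $r_-(\cdot,p)$ maps $P_i\subseteq A(z^{i,t})$ into $Q$, and $r_+(\cdot,p)$ maps $Q$ into $A(z^{i,t})$, which misses $A(z)\setminus P_i$.
By Lemma \ref{lem:name}, there is a single name $p$ of $z$ such that, for each $i$, some $Q_i\in\K$ satisfies \eqref{eq:fit}.

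Since $P_i\subseteq A(z)$, the map $r_-(\cdot,p)$ is defined on $P_i$, and it sends $P_i$ into $Q_i$.
Since $Q_i$ misses ${\rm Out}(p,i)$, we have $Q_i\subseteq B(\varphi(z))$.
Thus $r_+(\cdot,p)$ sends $Q_i$ into $A(z)$, and, again because $Q_i$ misses ${\rm Out}(p,i)$, into $P_i$.
Neither map depends on $i$, so both carry common elements to common elements.
\end{proof}

\begin{remark}
In ${\sf K}_1$, the maps $r_\pm$ may depend on the index and not just on the point, so one cannot appeal to their continuity.
This is why the $Q_i$ are chosen from $\K$, and are not claimed to be witness sets of actual instances.
\end{remark}

The following conditions on $Q$ define $\Pi^0_1$ classes, each containing all witness sets of the problem on its left.
These are the classes $\K$ used below.
\begin{center}
\begin{tabular}{l@{\qquad}l}
$\Fin^+$ & $Q$ has at most one element;\\
$\Bdd$ & $Q$ is upward closed;\\
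$\Half$ & $(m,n)\in Q$ iff $(m,m)\in Q$ or $(n,n)\in Q$;\\
$\Dis^+$ & $\om^2\setminus Q$ is an equivalence relation on $\om$.
\end{tabular}
\end{center}

In each of the next four proofs, we suppose that a reduction exists and let $Q_i$ be given by the Nerve Lemma, replacing the target $\Fin$ or $\Dis$ by its variant from Observation \ref{obs:normal}.
All our $P_i$ are nonempty, and hence so are the $Q_i$.

\begin{prop}\label{prop:one}
$\Bdd\nlem\Fin$.
\end{prop}

\begin{proof}
The points $z=0^\infty$ and $z^{i,t}=0^t\,i\,0^\infty$ give the local family $P_i=\{n:n\geq i\}$, $i\in\om$.
These sets meet pairwise, so the $Q_i$ are all the same singleton.
But $\bigcap_iP_i=\emptyset$.
\end{proof}

\begin{prop}\label{prop:two}
$\Half\nlem\Bdd$.
\end{prop}

\begin{proof}
Let $z=0^\infty$.
Let $z^{i,t}$ have $i$th column $0^\infty$ and all other columns $0^t\,1\,0^\infty$.
These points give the local family $P_i=\{(m,n):i\in\{m,n\}\}$, $i<3$.
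No pair belongs to all three $P_i$, whereas the three nonempty upward closed sets $Q_i$ have a common element.
\end{proof}

\begin{prop}\label{prop:three}
$\Dis\nlem\Half$.
\end{prop}

\begin{proof}
Let $z$ code the edgeless graph on $V=\{0,1,2,3\}$, and let $I$ consist of the seven nonempty subsets of $\{1,2,3\}$.
For $C\in I$, obtain $z^{C,t}$ from $z$ by adding a vertex $t+4$ joined to the elements of $C$, and a vertex $t+5$ joined to those of $V\setminus C$.
These points give the local family of cuts
\[P_C=\{(u,v)\in V^2:\text{exactly one of }u,v\text{ is in }C\}.\]
If $C,D\in I$ are distinct, their symmetric difference $C\triangle D$ is in $I$, and $P_{C\triangle D}=P_C\triangle P_D$.
Therefore
\begin{equation}\label{eq:cuts}
P_C\cap P_D\cap P_{C\triangle D}=\emptyset.
\end{equation}

Put $T_C=\{n:(n,n)\in Q_C\}$.
A pair is in $Q_C$ iff one of its coordinates is in $T_C$; in particular, $T_C\neq\emptyset$.
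The three cuts $P_{\{1\}}$, $P_{\{1,2\}}$, $P_{\{1,3\}}$ all contain $(0,1)$, so the corresponding three sets $Q_C$ share a pair.
By the pigeonhole principle, one coordinate $m$ of this pair lies in $T_C\cap T_D$ for some $C\neq D$.
Take any $k\in T_{C\triangle D}$.
Then $(m,k)\in Q_C\cap Q_D\cap Q_{C\triangle D}$, contradicting \eqref{eq:cuts}.
\end{proof}

\begin{prop}\label{prop:four}
$\Truth\nlem\Dis$.
\end{prop}

\begin{proof}
The points used in Proposition \ref{prop:two} give the local family $P_0=\{0\}$, $P_1=\{1\}$ of $\Truth$.
So $Q_0$ and $Q_1$ are disjoint.
Their complements $\sim_0$ and $\sim_1$ are equivalence relations, and every pair is related by at least one of them.
Choose $(u,v)\in Q_0$; then $u\sim_1v$.
Every $w$ is $\sim_0$-inequivalent to $u$ or to $v$, and hence $\sim_1$-equivalent to one of them.
Thus $\sim_1$ has a single class, contradicting $Q_1\neq\emptyset$.
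\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:red} gives the four reductions.
By Propositions \ref{prop:one}--\ref{prop:four}, none of them can be reversed.
\end{proof}

\begin{remark}
The sets $\{0\},\{1\}$ are also a local family of the problem ${\sf L}(x)=\{i<2:x_i=0^\infty\}$, a witnessed union of two closed sets.
So the proof of Proposition \ref{prop:four} also gives the sharper statement ${\sf L}\nlem\Dis$ of \cite{Kih24}, and with it ${\sf L}\nlem\Fin$.
\end{remark}

\end{document}
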